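\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Linear Programming Thresholds of Spatially Coupled Codes:\\ A Short Primal Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bazzi, Ghazi and Urbanke proved that a graph cover ensemble and the spatially coupled ensemble derived from it have equal LP thresholds on the BSC. Their proof goes through dual witnesses and a bound on the edge weights of acyclic hyperflows. We give a short, self-contained proof that does not use LP duality. Overwriting a few layers with constants turns any pseudocodeword of the graph cover code into a pseudocodeword of the spatially coupled code, and one application of Markov's inequality shows that a little extra noise pays for the change. The argument also removes the hypothesis of the original theorem on the rate of decay of the error probability.
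\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Binary linear codes}
A binary linear code $\zeta$ will always come with a Tanner graph, having variable nodes $V$ and check nodes $C$. For $c\in C$, let $N(c)\subseteq V$ be its set of neighbors and let $\zeta_c$ consist of the words in $\{0,1\}^V$ with an even number of ones in $N(c)$, so that $\zeta=\bigcap_{c\in C}\zeta_c$. The Binary Symmetric Channel with crossover probability $0<\epsilon<1/2$, or $\epsilon$-BSC, flips the bits in a random \emph{error set} $E\subseteq V$ that contains each node independently with probability $\epsilon$. When the zero word is sent, the log-likelihood ratios are a positive multiple of the vector $\gamma^E$ that equals $-1$ on $E$ and $+1$ elsewhere.

\subsection{Linear programming decoding}
The Linear Programming (LP) decoder of \cite{FWK05} minimizes $\langle\gamma^E,x\rangle$ over the fundamental polytope
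\[
P=\bigcap_{c\in C}\operatorname{conv}(\zeta_c).
\]
Following \cite{FWK05,BGU14}, we take the zero word to be the one sent and count ties as errors. Thus the decoder \emph{fails on $E$} when some nonzero $x\in P$ has $\langle\gamma^E,x\rangle\le 0$. Success can be certified in the dual program, by the dual witnesses of \cite{FMS07} or the hyperflows of \cite{DDKW08}. Failure can be certified in the primal program, by a pseudocodeword \cite{KV03,VK05}. We use only certificates of failure.

\subsection{Spatially coupled codes}
In a spatially coupled code \cite{JZ99}, the variable nodes form a chain of layers and each check involves a few consecutive layers. The checks at the two ends have low degree, and belief propagation can exploit this to decode from the ends inward. As a result its threshold rises essentially to that of optimal decoding \cite{KRU11,KRU13}. Closing the chain into a ring gives a graph cover (or tail-biting) code, which has no ends.

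\subsection{The conjecture and the known proof}
Prompted by simulations, Bazzi, Ghazi and Urbanke \cite{BGU14} considered the conjecture that spatial coupling leaves the LP threshold unchanged. They split it into a comparison of the chain with the ring and a comparison of the ring with the uncoupled code. Their main theorem, which is our subject, is the first comparison.

Their proof shows that LP success implies the existence of a dual witness, turns the witness into an acyclic hyperflow, and unfolds the hyperflow into a forest. An analysis of the low degree checks and an optimization over depth profiles then give a sublinear bound on the edge weights. Finally, an ``LP excess'' lemma provides witnesses with slack for all the cuts of the ring at once, and these witnesses are averaged. The excess lemma was later applied to redundant checks in \cite{BA15} and was extended to other channels, by a convexity argument, in \cite{BAF15}. We know of no other proof of the theorem itself.

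\subsection{Contributions}
We prove the theorem in two steps, starting from the standard inequalities that define pseudocodewords.
\begin{enumerate}
\item A pseudocodeword of the ring becomes a pseudocodeword of the chain if it is set to zero on the removed layers and to a suitable constant on the layers next to them. For a random cut, the change is small on average (Lemma \ref{le:cut}). This observation takes the place of all the work on witnesses, hyperflows, forests and edge weights.
\item If the original pseudocodeword certifies failure, then after slightly more noise is added the new one does so with probability bounded away from zero (Lemma \ref{le:noise}). Only one cut is used, so there is no union bound over cuts and no need to assume that the error probability decays quickly.
\end{enumerate}

The ideas of averaging over the position of the cut, and of superposing extra noise and applying Markov's inequality, come from \cite{BGU14}. Our second step is a primal counterpart of their excess lemma. Passing pseudocodewords in the easy direction, from convolutional codes to their wrapped versions, is studied in \cite{SPVC09}; see \cite{KMMY25} for related inclusions between cones. Our first step goes in the opposite direction.

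\subsection{Outline}
Section \ref{se:main} states the theorem and Section \ref{se:cone} recalls the criterion for LP failure. The two steps above occupy Sections \ref{se:cut} and \ref{se:noise}, and Section \ref{se:end} concludes. The appendix, which the proof does not use, discusses the range of the parameters.

\subsection{Notation and terminology}
We write $[a:b]$ for the integers from $a$ to $b$. For $x\in\mathbb{R}^V$ and $S\subseteq V$, put $x(S)=\sum_{v\in S}x_v$, so that
\begin{equation}\label{eq:cost}
\langle\gamma^E,x\rangle=2x(V\setminus E)-x(V).
\end{equation}
The probability that the LP decoder of $\zeta$ fails on the $\epsilon$-BSC is denoted by $p(\zeta,\epsilon)$. We fix an odd integer $d_v\ge3$ and an integer $k\ge2$, and set $d_c=kd_v$ and $w=d_v-1$. Limits are taken as $L\to\infty$, where $M=M(L)$ is a positive multiple of $k$. In particular, we may assume that $2L+1\ge 3w$.

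\section{Main result}\label{se:main}
The codes and ensembles below are those of \cite{BGU14}. Positions lie in $[-L:L]$ and are read modulo $2L+1$.

\begin{definition}\label{de:gc} (Graph cover code)\\
A $(d_v,d_c,L,M)$ graph cover code has, at each position $j$, a layer $V_j$ of $M$ variable nodes together with $M/k$ check nodes. A check at position $j$ has $k$ neighbors in each of the layers $V_{j-w/2},\dots,V_{j+w/2}$ and no others. Distinct checks at one position have disjoint neighborhoods.
\end{definition}

\begin{definition} (Derived spatially coupled codes)\\
Given a graph cover code $\zeta$ and a position $i$, let $W_i=V_i\cup\dots\cup V_{i+w-1}$. Deleting the nodes of $W_i$ from the Tanner graph leaves a $(d_v,d_c,L-w/2,M)$ spatially coupled code, which we call $\zeta'_i$.
\end{definition}

\begin{definition} (Ensembles and thresholds)\\
An ensemble $\Gamma$ specifies a distribution on codes for each $L$. Its LP threshold is the supremum of those $\epsilon\in(0,1/2)$ for which $\mathbb{E}_{\zeta\sim\Gamma}\,p(\zeta,\epsilon)\to0$, or zero if there are none.
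\end{definition}

\begin{theorem}\label{th:main} (Main result: $\xi_{GC}=\xi_{SC}$)\\
Let $\Gamma_{GC}$ be any ensemble of $(d_v,d_c,L,M)$ graph cover codes. Let $\Gamma_{SC}$ be the distribution of $\zeta'_i$, where $\zeta\sim\Gamma_{GC}$ and $i$ is an independent uniform position. If $M=o(L)$, then the LP thresholds $\xi_{GC}$ and $\xi_{SC}$ of these two ensembles are equal.
\end{theorem}

The main theorem of \cite{BGU14} says that there is a $\nu=\nu(d_v,d_c)>0$ for which this conclusion holds under two hypotheses: $M=o(L^\nu)$, and the error probability of $\Gamma_{SC}$ is $o(1/L^2)$ at every fixed crossover probability below $\xi_{SC}$. Theorem \ref{th:main} gives that statement with $\nu=1$ and without the second hypothesis.

The value of $\nu$ produced by the proof in \cite{BGU14} is about $0.53$ for $(d_v,d_c)=(3,6)$, but exceeds $1$ when $k$ is large. Appendix \ref{ap:exponent} shows that a small change to our argument improves on that value for all degrees. The assumption $k\ge2$ is implicit in \cite{BGU14}, whose proof uses that the checks of $\zeta'_i$ have degree at least two. The statement is false for $k=1$ (Appendix \ref{ap:kone}).

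\section{LP decoding and pseudocodewords}\label{se:cone}

The definition and lemma in this section are standard \cite{KV03,VK05}. We include a proof, by systematic sampling, for completeness.

\begin{definition} (Fundamental cone)\\
The fundamental cone $K(\zeta)$ consists of the vectors $x\in\mathbb{R}_{\ge0}^V$, called pseudocodewords, such that
\begin{equation}\label{eq:cone}
x_v\le x(N(c)\setminus\{v\})\qquad\text{for all }c\in C\text{ and }v\in N(c).
\end{equation}
\end{definition}

\begin{lemma}\label{le:failure} (Pseudocodewords and LP decoding failure)\\
The LP decoder of $\zeta$ fails on $E$ if and only if some nonzero $x\in K(\zeta)$ has $\langle\gamma^E,x\rangle\le0$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{le:failure}}]
A word of $\zeta_c$ with a one in $N(c)$ has a second one there, so it satisfies the inequalities (\ref{eq:cone}) at $c$. Hence $P\subseteq K(\zeta)$.

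By scaling, it remains to show that every $x\in K(\zeta)$ with $x(V)=1$ lies in $P$. Fix $c$ and let $s=x(N(c))$. We construct a random word of $\zeta_c$ with mean $x$. Each bit $v\notin N(c)$ is set to one with probability $x_v$. With probability $1-s/2$, all the bits in $N(c)$ are zero. Otherwise, divide a circle of length $s$ into half-open arcs of lengths $x_v$, $v\in N(c)$, and choose a uniform point on it. Since $x_v\le s/2$ by (\ref{eq:cone}), the point and its antipode lie in different arcs. Set exactly these two bits of $N(c)$ to one. Then bit $v\in N(c)$ is one with probability $(s/2)(2x_v/s)=x_v$.
\end{proof}

\section{Relation between pseudocodewords of a graph cover code and of its derived codes}\label{se:cut}

Let $\zeta$ be a graph cover code. We regard a vector on $V\setminus W_i$ as a vector on $V$ that vanishes on $W_i$. In (\ref{eq:cone}), deleting a variable has the same effect as setting it to zero, so
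\begin{equation}\label{eq:face}
K(\zeta'_i)=\{y\in K(\zeta):\ y=0\text{ on }W_i\}.
\end{equation}

\begin{lemma}\label{le:cut} (Cutting a pseudocodeword)\\
For every $x\in K(\zeta)$ with $x(V)=1$, there are vectors $y^i\in K(\zeta'_i)$, $i\in[-L:L]$, such that
\[
\sum_{i=-L}^{L}\|y^i-x\|_1\le 9w^2M.
\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{le:cut}}]
Let $U_i$ consist of $W_i$ and the $w$ layers on each side of it, and define
\[
y^i_v=\begin{cases}
0&\text{if }v\in W_i,\\
x(U_i)&\text{if }v\in U_i\setminus W_i,\\
x_v&\text{if }v\notin U_i.
\end{cases}
\]
Observe that $y^i\ge x$ outside $W_i$. We verify (\ref{eq:cone}) for $y^i$ at a check $c$ and a node $v\in N(c)$.
\begin{enumerate}
\item If $v\in W_i$, the left side is zero.
\item If $v\in U_i\setminus W_i$, then $c$ has another neighbor $u$ in the layer of $v$, because $k\ge2$, and $y^i_u=y^i_v$.
\item If $v\notin U_i$, then $N(c)$ misses $W_i$, because all neighbors of $c$ lie within $w$ positions of $v$. Therefore $y^i_v=x_v\le x(N(c)\setminus\{v\})\le y^i(N(c)\setminus\{v\})$.
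\end{enumerate}
Thus $y^i\in K(\zeta'_i)$ by (\ref{eq:face}). Only the $3wM$ coordinates in $U_i$ are changed, each by at most $x(U_i)$, so $\|y^i-x\|_1\le3wM\,x(U_i)$. Each node lies in $3w$ of the sets $U_i$, so $\sum_ix(U_i)=3w$.
\end{proof}

\section{Interplay between crossover probability and the cost of a cut}\label{se:noise}

\begin{lemma}\label{le:noise} (Extra noise pays for the cut)\\
Let $\zeta$ be a graph cover code, let $0<\epsilon<\epsilon'<1/2$, and put $\delta=(\epsilon'-\epsilon)/(1-\epsilon)$. Then
\[
\frac1{2L+1}\sum_{i=-L}^{L}p(\zeta'_i,\epsilon')\ \ge\ \Big(\delta-\frac{9w^2M}{2L+1}\Big)\,p(\zeta,\epsilon).
\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{le:noise}}]
Draw $E$ from the $\epsilon$-BSC, and form $F\supseteq E$ by adding each remaining node independently with probability $\delta$. Then $F$ is an error set of the $\epsilon'$-BSC. Let $i$ be a uniform position, independent of $(E,F)$. The left side of the inequality is the probability that the decoder of $\zeta'_i$ fails on $F\setminus W_i$.

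Condition on any set $E$ on which the decoder of $\zeta$ fails. By Lemma \ref{le:failure} and (\ref{eq:cost}), we can fix $x\in K(\zeta)$ with $x(V)=1$ and $2x(V\setminus E)\le1$. Take the vectors $y^i$ from Lemma \ref{le:cut} and consider the nonnegative random variable
\[
Z=2x(V\setminus F)+\|y^i-x\|_1 .
\]
Each node outside $E$ stays outside $F$ with probability $1-\delta$, so Markov's inequality gives
\[
\Pr[Z\ge1\mid E]\ \le\ \mathbb{E}[Z\mid E]\ \le\ 1-\delta+\frac{9w^2M}{2L+1}.
\]
Whenever $Z<1$, we have
\[
\langle\gamma^F,y^i\rangle\le\langle\gamma^F,x\rangle+\|y^i-x\|_1=Z-1<0 .
\]
In that case $y^i\neq0$, and the decoder of $\zeta'_i$ fails on $F\setminus W_i$ by Lemma \ref{le:failure}. The sets $E$ on which we conditioned have total probability $p(\zeta,\epsilon)$, which proves the inequality.
\end{proof}

\section{$\xi_{GC}=\xi_{SC}$}\label{se:end}

\begin{proof}[{\bf Proof of Theorem \ref{th:main}}]
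Let $p_{GC}(\epsilon)$ and $p_{SC}(\epsilon)$ be the average failure probabilities of the two ensembles.

\medskip\noindent
\emph{$\xi_{GC}\ge\xi_{SC}$.} Suppose that $p_{SC}(\epsilon')\to0$, and fix $0<\epsilon<\epsilon'$. Since $M=o(L)$, averaging Lemma \ref{le:noise} over $\zeta\sim\Gamma_{GC}$ gives
\[
p_{SC}(\epsilon')\ge(\delta-o(1))\,p_{GC}(\epsilon),
\]
where $\delta>0$ does not depend on $L$. Hence $p_{GC}(\epsilon)\to0$. Taking the supremum over $\epsilon$ and then over $\epsilon'$ gives the inequality.

\medskip\noindent
\emph{$\xi_{GC}\le\xi_{SC}$.} We have $K(\zeta'_i)\subseteq K(\zeta)$ by (\ref{eq:face}). So by Lemma \ref{le:failure}, if the decoder of $\zeta'_i$ fails on $E\setminus W_i$, then the decoder of $\zeta$ fails on $E$. Thus $p_{SC}(\epsilon)\le p_{GC}(\epsilon)$ for every $\epsilon$.
\end{proof}

\appendix

\section{Appendix}

\subsection{A larger exponent}\label{ap:exponent}
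The exponent obtained inside the proof of \cite{BGU14} is
\[
\nu_0=\frac{\ln(d_c-1)}{\ln Q},\qquad\text{where}\quad Q=d_v\,\frac{(d_v-1)^{d_v}-1}{d_v-2}.
\]
To exceed it for all degrees, we replace the constant in Lemma \ref{le:cut} by the canonical completion of Koetter and Vontobel \cite{KV03,VK05}, taken within one layer.

\begin{theorem}\label{th:exponent} (A larger range of $M$)\\
Let $\nu_*=1+\ln(k-1)/\ln(d_v-1)$. Then $\nu_*>\nu_0$, and Theorem \ref{th:main} remains true for $M=o(L^{\nu_*})$.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{th:exponent}}]
Since $Q\ge2d_v$, we have $d_c-1<Q(k-1)$, and so $\nu_0<1+\ln(k-1)/\ln Q\le\nu_*$.

Join two variable nodes if they lie in the same layer and share a check. Given a node $u$, put $z^u_v=(k-1)^{-r}$ if $v$ is at finite distance $r$ from $u$ in this graph, and $z^u_v=0$ otherwise. Then $z^u$ is supported in the layer of $u$, and $z^u_u=1$. Also $z^u\in K(\zeta)$, because a check adjacent to $v$ has $k-1$ other neighbors in the layer of $v$, each with value at least $z^u_v/(k-1)$.

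Let $\beta=w(k-1)=w^{\nu_*}$ and $h=\lfloor\log_\beta M\rfloor$. By Definition \ref{de:gc}, a variable node meets at most $d_v$ checks. Hence at most $d_v(k-1)\beta^{r-1}\le2\beta^r$ nodes are at distance $r\ge1$ from $u$. Treating distances up to $h$ and beyond $h$ separately, and using $M<\beta^{h+1}$ and $w\ge2$, we get
\[
z^u(V)\le\sum_{r=0}^{h}2w^r+M(k-1)^{-(h+1)}\le4w^h+w^{h+1}\le3wM^{1/\nu_*}.
\]

In the proof of Lemma \ref{le:cut}, redefine $y^i$ on $U_i\setminus W_i$ to agree with
\[
z=\sum_{u\in U_i\setminus W_i}x_uz^u ,
\]
which is a pseudocodeword supported in $U_i\setminus W_i$. We still have $y^i\ge x$ outside $W_i$, so cases 1 and 3 are unchanged. In case 2, $y^i_v=z_v\le z(N(c)\setminus\{v\})\le y^i(N(c)\setminus\{v\})$. Moreover,
\[
\|y^i-x\|_1\le x(W_i)+z(V)\le3wM^{1/\nu_*}x(U_i).
\]
So the bounds of Lemmas \ref{le:cut} and \ref{le:noise} hold with $9w^2M^{1/\nu_*}=o(L)$ in place of $9w^2M$, and Section \ref{se:end} applies as before.
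\end{proof}

\subsection{The case $k=1$}\label{ap:kone}
For $k=1$, where the design rate is zero, the thresholds can differ even under the hypotheses of \cite{BGU14}. Take $M=1$. The variables of $\zeta$ are then the positions, and its checks are the cyclic intervals of length $d_v$.

In a derived code, each variable is the last neighbor of some check along the chain. Induction along the chain and (\ref{eq:cone}) give $K(\zeta'_i)=\{0\}$. The decoder therefore never fails, so $\xi_{SC}=1/2$ and the decay hypothesis holds.

On the ring, let $x_j=(2/3)^{|j|}$ for $j\in[-L:L]$. Each entry is at least $2/3$ times either of its cyclic neighbors, and $2/3+4/9>1$, so $x\in K(\zeta)$. We have $x(V)<5$ and $x([-2:2])=29/9>5/2$. Hence the decoder fails whenever $E\supseteq[-2:2]$. This gives $p(\zeta,\epsilon)\ge\epsilon^5$ for all $L$, and so $\xi_{GC}=0$.

\end{document}
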